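\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\PWP}{PW^+}
\newcommand{\SPIC}{\mathrm{SPIC}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\vecx}{{\boldsymbol{x}}}
\newcommand{\vecy}{{\boldsymbol{y}}}
\newcommand{\vecw}{{\boldsymbol{w}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cvar}{cvar}
\DeclareMathOperator{\vf}{vf}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{A short proof of the Doust--Stoneham extension theorem for absolutely continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doust and Stoneham proved that if a compact plane set is suitably built from polygons and convex curves, then its absolutely continuous functions (in the sense of Ashton and Doust) extend, with control of the norm, to every larger compact set. We give a short proof based on a single partition of unity. The curves need not be differentiable. As an application we obtain extensions from all compact convex sets, which answers their question about the disk.
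\end{abstract}

\section{Introduction}

A Banach space operator $T$ is an $AC(\sigma)$ operator if it has a functional calculus for the algebra $AC(\sigma)$ of absolutely continuous functions on a compact set $\sigma\subseteq\mC$. These algebras and operators were introduced by Ashton and Doust \cite{AD1,AD3} in order to carry the theory of well-bounded operators beyond the real line. One would like to replace $\sigma$ by the spectrum of $T$, as one can for normal operators, and this calls for an analogue of the Tietze Extension Theorem. Given compact sets $\sigma_0\subseteq\sigma$, is every $f\in AC(\sigma_0)$ the restriction of a function in $AC(\sigma)$?

The question was posed in \cite[Section~3]{AD3}. Positive answers were given for subsets of the real line in \cite{AD1}, and for extension from the boundary of a square to the square in \cite{AD3}. The most general result that we know of is due to Doust and Stoneham \cite[Theorem~10.1]{DS}. It allows $\sigma_0$ to be the union of a polygonal set and a compact subset of a suitable network of convex curves. Their proof builds the extension one region at a time. It fills in polygons by means of the isomorphisms of \cite{DL}, treats tangencies separately, and then needs a series of joining theorems to show that the assembled function is absolutely continuous and has controlled norm.

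The purpose of this paper is to prove their theorem without any filling or joining. It is enough to extend the restriction of a polynomial with a good bound. We cut the plane by finitely many lines so that each cell either lies in $\sigma_0$ or meets it in part of one convex graph. On each cell, and on a thin strip about each line, an extension can be written down directly. These extensions are then combined by a partition of unity whose members are products of functions of one variable. The width of the strips depends on the polynomial, but this is harmless because \emph{the variation of a ramp function does not depend on its slope}.

\begin{example}
Let $\sigma_0$ consist of the arc $y=x^2$ and its tangent segment $y=0$, for $0\le x\le1$. Suppose that $f\in AC(\sigma_0)$ vanishes wherever $y<\delta$. Then $f(x,x^2)\min(1,y/\delta)$ extends $f$ to the unit square. The second factor separates the arc from the segment, and its norm is at most $2$ however small $\delta$ is.
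\end{example}

Several of the ingredients have appeared before. Linear interpolation across the gaps of a subset of $\mR$ is used in \cite{AD1}, and the comparison between variation on a convex curve and on an interval is due to Al-shakarchi and Doust \cite{AS}. Subtracting a function of one variable to remove the values on a line is a device from \cite{AD3,DS}. Steep cut-off functions of bounded norm are used for approximation in \cite[Section~3]{AD2} and in \cite{DLS2}. Our contribution is to fit such cut-offs to an arrangement of lines, so that they replace the joining theorems. No result of \cite{DS} is used.

Section~\ref{S:defs} contains the definitions and two general lemmas, and Section~\ref{S:sets} describes the sets involved. The local extensions are constructed in Section~\ref{S:local}. They are combined in Section~\ref{S:main} to give the main result, Theorem~\ref{main}. The last section applies the method to convex sets.

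\section{Definitions and basic properties}\label{S:defs}

Throughout, $\sigma_0\subseteq\sigma$ are nonempty compact subsets of $\mR^2$, and polynomials are in two real variables.

Suppose that $S=[\vecx_0,\dots,\vecx_n]$ is a finite list of points in $\sigma$, and let $\gamma_S$ parameterize the polygonal path which visits them in turn. The \textbf{variation factor} $\vf(S)$ is the largest number of connected components of $\gamma_S^{-1}(\ell)$, as $\ell$ runs over all lines. For $f:\sigma\to\mC$ put
\[
 \cvar(f,S)=\sum_{i=1}^n|f(\vecx_i)-f(\vecx_{i-1})|,
 \qquad
 \var(f,\sigma)=\sup_S\frac{\cvar(f,S)}{\vf(S)} .
\]
The space $BV(\sigma)$ consists of the functions for which
\[
 \norm{f}_\sigma=\norm{f}_{BV(\sigma)}=\sup_\sigma|f|+\var(f,\sigma)
\]
is finite, and $AC(\sigma)$ is the closure of the complex polynomials in this space. We write $\norm{f}_{\sigma_0}$ for the norm of $f|\sigma_0$. It is immediate that $\norm{f}_{\sigma_0}\le\norm{f}_\sigma$, and that all these notions are preserved by invertible affine maps of the plane. For a function $u$ on an interval $J\subseteq\mR$, we write $\norm{u}_J$ for the sum of $\sup_J|u|$ and the classical variation of $u$ on $J$.

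The proof of the main theorem takes only the following elementary facts about these spaces from the literature. See \cite[Section~2]{DLS1}, in particular Proposition~2.6 and Theorem~2.16 there, and \cite[Proposition~4.4]{AD1}.

\begin{theorem}\label{facts}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{alg} $BV(\sigma)$ and $AC(\sigma)$ are Banach algebras containing the polynomials. In particular $\norm{fg}_\sigma\le\norm{f}_\sigma\norm{g}_\sigma$.
\item\label{del} Deleting points from a list does not increase its variation factor.
\item\label{ridge} Suppose that $\lambda:\mR^2\to\mR$ is a nonconstant affine function, and that $u$ is absolutely continuous on an interval $J\supseteq\lambda(\sigma)$. Then $u\circ\lambda\in AC(\sigma)$ and $\norm{u\circ\lambda}_\sigma\le\norm{u}_J$.
\end{enumerate}
\end{theorem}

We shall need a local form of the inequality in \ref{alg}.

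\begin{lemma}\label{product}
Suppose that $f,\chi\in BV(\sigma)$ and that $\chi=0$ on $\sigma\setminus\sigma_0$. Then $\norm{f\chi}_\sigma\le\norm{f}_{\sigma_0}\norm{\chi}_\sigma$.
\end{lemma}

\begin{proof}
Let $M=\sup_{\sigma_0}|f|$ and $m=\sup_\sigma|\chi|$. If $\vecx,\vecy\in\sigma_0$ then
\[
 |(f\chi)(\vecx)-(f\chi)(\vecy)|\le M|\chi(\vecx)-\chi(\vecy)|+m|f(\vecx)-f(\vecy)| .
\]
If one or both of the points lie in $\sigma\setminus\sigma_0$, this holds without the last term. Given a list $S$ in $\sigma$, let $S_0$ be the sublist of points in $\sigma_0$. Summing over consecutive pairs in $S$ gives
\[
 \cvar(f\chi,S)\le M\cvar(\chi,S)+m\cvar(f,S_0),
\]
where the last term is absent if $S_0$ is empty. Since $\vf(S_0)\le\vf(S)$, we obtain $\var(f\chi,\sigma)\le M\var(\chi,\sigma)+m\var(f,\sigma_0)$. Adding $\sup_\sigma|f\chi|\le Mm$ gives the result.
\end{proof}

The reduction to polynomials is the usual series argument from the proof of the open mapping theorem.

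\begin{lemma}\label{series}
Suppose that every real polynomial $p$ agrees on $\sigma_0$ with some $g\in AC(\sigma)$ satisfying $\norm{g}_\sigma\le K\norm{p}_{\sigma_0}$. Then every $f\in AC(\sigma_0)$ has an extension $\hat f\in AC(\sigma)$ with $\norm{\hat f}_\sigma\le4K\norm{f}_{\sigma_0}$.
\end{lemma}

\begin{proof}
Taking differences of polynomials which converge rapidly to $f$, write $f=\sum_n p_n$ on $\sigma_0$ with $\sum_n\norm{p_n}_{\sigma_0}\le2\norm{f}_{\sigma_0}$. The hypothesis, applied to the real and imaginary parts of $p_n$, gives $g_n\in AC(\sigma)$ with $g_n=p_n$ on $\sigma_0$ and $\norm{g_n}_\sigma\le2K\norm{p_n}_{\sigma_0}$. As $AC(\sigma)$ is complete, we may take $\hat f=\sum_n g_n$.
\end{proof}

\section{Classes of sets}\label{S:sets}

We first recall the two classes which appear in \cite{DS}. The class $\PWP$ consists of the finite unions of closed polygonal regions, from each of which finitely many open polygonal windows may have been removed.

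A \textbf{polygonal mosaic} is a finite family of convex polygonal regions $P_i$ with connected union, any two of which are disjoint or meet in a common vertex or a line segment. An \textbf{almost polygonally inscribed curve} is a connected compact set which is covered by such a mosaic, and which meets each $P_i$ in a nonempty union of sides of $P_i$ and at most one differentiable convex curve $c_i$ joining two vertices through the interior of $P_i$. The nonempty compact subsets of these sets form the class $\SPIC$. Here a curve is convex if it has a supporting line at each of its points \cite[Section~3]{AS}, so $c_i$ lies in the boundary of its convex hull.

We shall use just one consequence of these definitions. By a \textbf{convex graph} we mean the graph of a continuous function $k:[a,b]\to\mR$ which is either convex or concave. The \textbf{cells} of a finite family of lines are the connected components of the complement of their union. Equivalently, they are the nonempty sets obtained by choosing an open half-plane bounded by each line and intersecting.

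\begin{definition}
A finite family of lines \textbf{resolves} $\sigma_0$ if, for each of its cells $Q$, either $Q\subseteq\sigma_0$ or $\sigma_0\cap Q$ is a (possibly empty) subset of a convex graph.
\end{definition}

No condition is imposed on the part of $\sigma_0$ which lies on the lines.

\begin{lemma}\label{three}
Suppose that $B\subseteq\mR^2$ is nonempty, compact and convex. Then there is a family of at most three lines, each of whose cells meets $\partial B$ in a subset of a convex graph.
\end{lemma}

\begin{proof}
Write $B=\{(x,y): a\le x\le b,\ k_1(x)\le y\le k_2(x)\}$, where $k_1$ is convex, $k_2$ is concave, and both are continuous. If $a=b$ the line $x=a$ suffices. Otherwise take $x=a$, $x=b$ and the line through $(a,k_1(a))$ and $(b,k_1(b))$. A point of $\partial B$ on none of these lines is on the graph of $k_1$ if it is below the third line, and on the graph of $k_2$ if it is above.
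\end{proof}

\begin{lemma}\label{resolve}
Suppose that $\sigma_0=\sigma_P\cup\sigma_S$ with $\sigma_P\in\PWP$ and $\sigma_S\in\SPIC$. Then some finite family of lines resolves $\sigma_0$.
\end{lemma}

\begin{proof}
Let $P_i$ and $c_i$ be the polygons and curves of an almost polygonally inscribed curve containing $\sigma_S$. Take the lines along the sides of the polygons and windows which define $\sigma_P$, the lines along the sides of each $P_i$, and the lines given by Lemma~\ref{three} for the convex hull of each $c_i$.

A cell $Q$ is connected and misses the boundary of each of these polygons and windows, so it lies inside or outside each of them. Hence either $Q\subseteq\sigma_P$ or $\sigma_0\cap Q=\sigma_S\cap Q$. If $\sigma_S\cap Q$ is nonempty, then $Q\subseteq\intr(P_i)$ for some $i$. Thus $\sigma_S\cap Q\subseteq c_i\cap Q$, and this lies in a convex graph by the choice of the lines.
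\end{proof}

The same proof applies if $\sigma_P$ or $\sigma_S$ is absent.

\section{Extending from convex curves and lines}\label{S:local}

In this section $p$ is a real polynomial. On a convex graph we replace $p$ by a function of $x$ alone.

\begin{lemma}\label{curve}
Suppose that $c$ is a convex graph. Then there is an absolutely continuous function $u:\mR\to\mR$ such that $\norm{u}_\mR\le2\norm{p}_{\sigma_0}$ and $u(x)=p(x,y)$ for all $(x,y)\in\sigma_0\cap c$.
\end{lemma}

\begin{proof}
Let $c$ be the graph of $k:[a,b]\to\mR$. Since $k$ is continuous and convex or concave, it is absolutely continuous, and hence so is $v(x)=p(x,k(x))$. Let $A$ be the compact set $\{x\in[a,b]:(x,k(x))\in\sigma_0\}$. If $A$ is empty take $u=0$. Otherwise extend $v|A$ to a function $u$ on $\mR$ by interpolating linearly across the bounded gaps of $A$, and making it constant on $(-\infty,\min A]$ and on $[\max A,\infty)$. Between $\min A$ and $\max A$, this is an indefinite integral of the integrable function obtained from $v'$ by averaging over each gap. So $u$ is absolutely continuous. Also $\sup|u|=\sup_A|v|\le\sup_{\sigma_0}|p|$, and the variation of $u$ can be computed using points of $A$ only.

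Suppose then that $x_0<\dots<x_n$ lie in $A$, and let $S$ be the list of the points $(x_i,k(x_i))$. The path $\gamma_S$ traces the graph of a convex or concave function, whose intersection with any line has at most two components. Thus $\vf(S)\le2$ and
\[
 \sum_{i=1}^n|u(x_i)-u(x_{i-1})|=\cvar(p,S)\le2\var(p,\sigma_0). \qedhere
\]
\end{proof}

For a line we can do better, and match $p$ at all nearby points of $\sigma_0$ as well. This uses a standard truncation argument.

\begin{lemma}\label{strip}
Suppose that $\ell$ is a line. Then there exist $\delta>0$ and $g\in AC(\sigma)$ such that $\norm{g}_\sigma\le3\norm{p}_{\sigma_0}$ and $g=p$ at every point of $\sigma_0$ within distance $\delta$ of $\ell$.
\end{lemma}

\begin{proof}
We may assume that $\norm{p}_{\sigma_0}>0$ and, after a rigid motion, that $\ell$ is the $x$-axis. Choose a compact interval $J$ with $\sigma\subseteq J\times\mR$, and let $u$ be given by Lemma~\ref{curve} for $c=J\times\{0\}$. Setting $w(x)=p(x,0)-u(x)$, we have
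\[
 p(x,y)=u(x)+w(x)+y\,q(x,y)
\]
for some polynomial $q$. For $\eta>0$ let $T_\eta(t)=\max(-\eta,\min(t,\eta))$, and define
\[
 g(x,y)=u(x)+T_\eta(w(x))+T_\eta(y)\,q(x,y).
\]
Then $g=p$ on the open set $U=\{(x,y):|w(x)|<\eta,\ |y|<\eta\}$, which contains $\sigma_0\cap\ell$. The compact set $\sigma_0\setminus U$ misses $\ell$, so for some $\delta>0$ it has no points within distance $\delta$ of $\ell$.

By Theorem~\ref{facts}\ref{alg} and \ref{ridge}, $g\in AC(\sigma)$ and
\[
 \norm{g}_\sigma\le2\norm{p}_{\sigma_0}+\eta+\int_{J\cap\{|w|\le\eta\}}|w'(x)|\,dx+3\eta\norm{q}_\sigma .
\]
Since $w'=0$ almost everywhere on $\{w=0\}$, the integral tends to $0$ with $\eta$, by dominated convergence. So any sufficiently small $\eta$ gives the required bound.
\end{proof}

\section{The main theorem}\label{S:main}

It remains to combine the local extensions.

\begin{lemma}\label{poly}
Suppose that $\sigma_0$ is resolved by the lines $\ell_1,\dots,\ell_N$. Then every real polynomial $p$ agrees on $\sigma_0$ with some $g\in AC(\sigma)$ satisfying $\norm{g}_\sigma\le3\cdot9^N\norm{p}_{\sigma_0}$.
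\end{lemma}

\begin{proof}
Apply Lemma~\ref{strip} to each $\ell_j$, and choose $\delta>0$ which works for all of them. The piecewise linear functions
\[
 \phi_{\pm1}(t)=\min\bigl(1,\max(0,\pm t/\delta)\bigr),
 \qquad
 \phi_0(t)=\max(0,1-|t|/\delta)
\]
have sum $1$, and each has norm at most $3$ on $\mR$, whatever the value of $\delta$. Let $\lambda_j$ be a signed distance from $\ell_j$, and for $s\in\{-1,0,1\}^N$ put
\[
 \chi_s=\prod_{j=1}^N\phi_{s_j}\circ\lambda_j .
\]
Then $\sum_s\chi_s=1$ and, by Theorem~\ref{facts}, $\chi_s\in AC(\sigma)$ with $\norm{\chi_s}_\sigma\le3^N$. We claim that for each $s$ there exists $g_s\in AC(\sigma)$ such that
\begin{equation}\label{piece}
 g_s\chi_s=p\chi_s\ \text{ on }\sigma_0
 \qquad\text{and}\qquad
 \norm{g_s\chi_s}_\sigma\le3\norm{p}_{\sigma_0}\norm{\chi_s}_\sigma .
\end{equation}
If no $s_j$ is zero, then $\chi_s$ vanishes outside $Q_s=\bigcap_j\{s_j\lambda_j>0\}$, which is either empty or a cell. So there are three cases.
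\begin{enumerate}
\item Some $s_j$ is zero. Then $\chi_s$ vanishes except within distance $\delta$ of $\ell_j$. Take $g_s$ to be the function which Lemma~\ref{strip} gave for $\ell_j$.
\item No $s_j$ is zero and $Q_s\subseteq\sigma_0$. Take $g_s=p$ and use Lemma~\ref{product}.
\item No $s_j$ is zero and $\sigma_0\cap Q_s$ lies in a convex graph $c$. Take $g_s(x,y)=u(x)$, with $u$ as in Lemma~\ref{curve}, and use Theorem~\ref{facts}\ref{ridge}.
\end{enumerate}
This proves \eqref{piece}. The function
\[
 g=\sum_s g_s\chi_s
\]
lies in the algebra $AC(\sigma)$ and equals $p$ on $\sigma_0$. It is a sum of $3^N$ terms, each of norm at most $3\cdot3^N\norm{p}_{\sigma_0}$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $\sigma_0=\sigma_P\cup\sigma_S$ with $\sigma_P\in\PWP$ and $\sigma_S\in\SPIC$ or, more generally, that $\sigma_0$ is any nonempty compact set which is resolved by finitely many lines. Then there is a constant $C_{\sigma_0}$ such that, for every compact set $\sigma\supseteq\sigma_0$, each $f\in AC(\sigma_0)$ has an extension $\hat f\in AC(\sigma)$ with
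\[
 \norm{\hat f}_{BV(\sigma)}\le C_{\sigma_0}\norm{f}_{BV(\sigma_0)} .
\]
If $N$ lines resolve $\sigma_0$, then one may take $C_{\sigma_0}=12\cdot9^N$.
\end{theorem}

\begin{proof}
By Lemma~\ref{resolve}, the first hypothesis implies the second. By Lemma~\ref{poly}, we may then apply Lemma~\ref{series} with $K=3\cdot9^N$.
\end{proof}

If $f$ is real-valued, the real part of $\hat f$ is a real-valued extension with the same bound. The differentiability of the curves $c_i$ was never used, which confirms an expectation expressed in \cite[Section~10]{DS}.

\section{An application to convex sets}

Doust and Stoneham also ask whether absolutely continuous functions on a disk can always be extended \cite[Section~10]{DS}. No finite family of lines resolves a disk, but three lines resolve its boundary, and this turns out to be enough. We use the familiar method of dilating and mollifying, together with two further results of Ashton and Doust.
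\begin{enumerate}[label=(\alph*)]
\item\label{smooth} The restriction to $\sigma$ of a $C^\infty$ function on the plane lies in $AC(\sigma)$ (\cite[Proposition~4.7]{AD1}; see also \cite{DLS2}).
\item\label{join} If two nonempty compact sets $\sigma_1,\sigma_2$ meet only at their boundaries and have convex union, then $\norm{F}_{\sigma_1\cup\sigma_2}\le\norm{F}_{\sigma_1}+\norm{F}_{\sigma_2}$ for every function $F$ on the union \cite[Theorem~3.1]{AD3}.
\end{enumerate}

\begin{theorem}\label{convex}
There is an absolute constant $C$ such that, whenever $\sigma_0$ is convex, each $f\in AC(\sigma_0)$ has an extension $\hat f\in AC(\sigma)$ with $\norm{\hat f}_{BV(\sigma)}\le C\norm{f}_{BV(\sigma_0)}$.
\end{theorem}

\begin{proof}
If $\sigma_0$ has empty interior then it lies in a line, and Theorem~\ref{main} applies with $N=1$. Suppose then that $\sigma_0$ has interior points, and let $p$ be a nonzero real polynomial. Let $D$ be a closed disk with $\sigma$ in its interior, and let $K=3\cdot9^3$. By Lemmas~\ref{three} and~\ref{poly}, there exists $G\in AC(D)$ with $G=p$ on $\partial\sigma_0$ and $\norm{G}_D\le K\norm{p}_{\sigma_0}$. Put $F=p$ on $\sigma_0$ and $F=G$ on $D\setminus\intr(\sigma_0)$. Then $F$ is continuous on $D$, and $\norm{F}_D\le(K+1)\norm{p}_{\sigma_0}$ by \ref{join}.

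Choose a $C^\infty$ function $\rho\ge0$ with integral $1$ and support in $\sigma_0$. Set $F=0$ outside $D$, and for $0<t<1$ define
\[
 F_t(\vecx)=\int F\bigl((1-t)\vecx+t\vecw\bigr)\rho(\vecw)\,d\vecw .
\]
This is a rescaled convolution with a smooth kernel, so it is $C^\infty$, and $F_t\in AC(\sigma)$ by \ref{smooth}. For $\vecw\in\sigma_0$, the map $\vecx\mapsto(1-t)\vecx+t\vecw$ sends $D$ into $D$ and preserves variation factors. Hence $\cvar(F_t,S)\le\var(F,D)\vf(S)$ for every list $S$ in $\sigma$, and $\norm{F_t}_\sigma\le\norm{F}_D$.

By convexity the same maps send $\sigma_0$ into $\sigma_0$. So $F_t$ agrees on $\sigma_0$ with
\[
 p_t(\vecx)=\int p\bigl((1-t)\vecx+t\vecw\bigr)\rho(\vecw)\,d\vecw .
\]
This is a polynomial of degree at most that of $p$, and its coefficients tend to those of $p$ as $t\to0$. Thus $\norm{p-p_t}_\sigma\to0$. For small $t$, the function $g=F_t+p-p_t\in AC(\sigma)$ therefore equals $p$ on $\sigma_0$ and satisfies $\norm{g}_\sigma\le(K+2)\norm{p}_{\sigma_0}$. Lemma~\ref{series} completes the proof.
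\end{proof}

The extension problem for an arbitrary compact set $\sigma_0$ is not settled by these arguments.

\end{document}
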